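\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcounter{algo}
\newcounter{rem}
\newenvironment{algo}[1]{\refstepcounter{algo}\begin{center}\begin{minipage}{0.92\textwidth}\hrule\smallskip\textbf{Algorithm \thealgo: #1}\par\smallskip\hrule\smallskip}{\par\smallskip\hrule\end{minipage}\end{center}}
\newcommand{\rem}[1]{\par\medskip\noindent\refstepcounter{rem}\textbf{Remark \therem\ - #1:}\ }
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\insr}{\mathsf{insr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\Smax}{\mathbf{S}^{\max}}
\newcommand{\sP}{\mathscr{P}}
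\newcommand{\sG}{\mathscr{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Convergence Proof for Asynchronous Iterative Waterfilling in Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the rate maximization game on the Gaussian frequency-selective interference channel with power and spectral mask constraints. Scutari, Palomar, and Barbarossa proved that, if a matrix of normalized cross gains has spectral radius less than one, then the game has a unique Nash equilibrium and iterative waterfilling converges to it under totally asynchronous updates. We give a short, self-contained proof of this theorem under the same hypotheses. For each user, we collect in one set the limit points of its iterates and its equilibrium strategies, and we show that this set has diameter zero. Existence, uniqueness, and convergence follow together. The only estimate needed is an $\ell_1$ bound obtained by comparing two water levels. No projection theorem, weighted norm, fixed-point theorem, or asynchronous convergence theorem is used.
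\end{abstract}

\section{Introduction and Motivation}

We study several links that share a frequency-selective Gaussian channel and treat each other's signals as noise. Each link divides a fixed power budget among the carriers, subject to a spectral mask, so as to maximize its own rate. Its best response to the other links is a waterfilling allocation. The natural distributed procedure is therefore to let the links waterfill repeatedly, and the question is whether this leads to a Nash Equilibrium (NE).

Yu, Ginis, and Cioffi \cite{Yu} introduced the \emph{sequential} Iterative WaterFilling Algorithm (IWFA), in which the users take turns, and gave a convergence condition for two users. Conditions for more users and for \emph{simultaneous} updates followed in \cite{Chung,LuoPang,ASB,PartII}. Shum, Leung, and Sung \cite{Shum} treated both synchronous and asynchronous updates. The result that concerns us is the main theorem of Scutari, Palomar, and Barbarossa \cite[Theorem 1]{SPB}. It states that a single spectral radius condition ensures convergence of the \emph{asynchronous} IWFA to the unique NE. Masks are allowed, delays may be unbounded, and carriers that a user never selects may be left out of the condition.

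The proof in \cite{SPB} has four parts. Waterfilling is identified with a Euclidean projection, which is nonexpansive \cite{PartII}. The theory of nonnegative matrices then supplies weights for which the joint waterfilling map contracts a block-maximum norm. An equilibrium is provided by an existence theorem for games. Finally, nested boxes are built around that equilibrium, and the Asynchronous Convergence Theorem of \cite{BT} is applied. Other analyses go through complementarity problems \cite{LuoPang} or piecewise affine maps \cite{Shum}; see \cite{Unified} for a comparison. The route through projections and block contractions, sometimes with Banach's theorem for existence, has remained in use \cite{HongGarcia,Yuan}.

The contribution of this paper is a proof of the same theorem that needs none of these four parts. Let $\cL_q$ consist of the limit points of the iterates of user $q$, together with its equilibrium strategies. Every element of $\cL_q$ is a best response to elements of the other sets $\cL_r$. A comparison of water levels then shows that the vector $\bd$ of the diameters of these sets satisfies $\bd\le\Smax\bd$, where $\Smax$ is the matrix of cross gains. If the spectral radius of $\Smax$ is less than one, then $\bd=\mathbf 0$, and the whole theorem follows. The other two convergence theorems of \cite{SPB}, on smoothed updates and on geometric rates, take a few more lines each.

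The ingredients have earlier sources. Comparing the positive parts of the difference of two allocations with equal total power goes back to the two-user argument in \cite{Yu}, and was used for many users in \cite{ASB}. Sets whose elements are best responses to one another come from the theory of rationalizability \cite{Bernheim,Pearce}. Milgrom and Roberts \cite{MR} related such solution concepts to the limit points of adaptive play, and Zimper \cite{Zimper} gave metric conditions under which the rationalizable strategies are unique. Spectral radius conditions for asynchronous iterations are due to Chazan and Miranker \cite{CM} and Baudet \cite{Baudet}. What we add is the combination of these ideas into one short argument with the full generality of \cite{SPB}.

Section \ref{sec:model} sets up the game. Section \ref{sec:async} states the convergence theorems for the asynchronous IWFA, Section \ref{sec:special} treats the sequential and simultaneous versions, and Section \ref{sec:conclusion} concludes. The complete proof of the main theorem is in Appendix \ref{app:main}.

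\section{System Model and Problem Formulation}\label{sec:model}

We use the model of \cite{SPB}, written in its normalized variables.

\subsection{System model}

There are $Q$ links, indexed by $\Omega\triangleq\{1,\ldots,Q\}$, and $N$ carriers. User $q$ chooses a power allocation from
\begin{equation}\label{eq:P}
\sP_q\triangleq\Big\{\bp_q\in\mathbb R^N:\ \sum_{k=1}^N p_q(k)=N,\quad 0\le p_q(k)\le p_q^{\max}(k)\ \ \forall k\Big\}.
\end{equation}
The masks satisfy $p_q^{\max}(k)\in[0,+\infty]$ and $\sum_k p_q^{\max}(k)>N$, so $\sP_q$ is nonempty, convex, and compact. We write $\bp_{-q}\triangleq(\bp_r)_{r\ne q}$ and $\sP_{-q}\triangleq\prod_{r\ne q}\sP_r$.

On carrier $k$, receiver $q$ has noise variance $\sigma_q^2(k)>0$ and sees transmitter $r$ through the gain $H_{qr}(k)$, which includes the path loss and the power budget of $r$. The direct gains $H_{qq}(k)$ are nonzero.\footnote{A carrier with $H_{qq}(k)=0$ may be allowed if the masks of user $q$ on its remaining carriers sum to at least $N$. Set $\insr_q(k)=+\infty$, so that \eqref{eq:WF} assigns zero power to that carrier, and omit $k$ from the set $\cD_q$ of Section \ref{sec:async}. The proofs are unaffected, since they use $h_{qr}(k)$ only for $k\in\cD_q$.} The interference-plus-noise level relative to the direct gain is
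\begin{equation}\label{eq:insr}
\insr_q(k)\triangleq\frac{\sigma_q^2(k)}{|H_{qq}(k)|^2}+\sum_{r\ne q}h_{qr}(k)\,p_r(k),
\qquad h_{qr}(k)\triangleq\frac{|H_{qr}(k)|^2}{|H_{qq}(k)|^2},
\end{equation}
and the rate of link $q$ is
\begin{equation}\label{eq:rate}
R_q(\bp_q,\bp_{-q})\triangleq\frac1N\sum_{k=1}^N\log\Big(1+\frac{p_q(k)}{\insr_q(k)}\Big).
\end{equation}

\subsection{Problem formulation as a game}

Let $\sG$ be the game with players $q\in\Omega$, strategy sets $\sP_q$, and payoffs $R_q$.

\begin{definition}
A profile $\bp^\star\in\prod_q\sP_q$ is a (pure) NE of $\sG$ if, for every $q$, the vector $\bp_q^\star$ maximizes $R_q(\,\cdot\,,\bp_{-q}^\star)$ over $\sP_q$.
\end{definition}

Write $[t]_0^b\triangleq\min\{\max\{t,0\},b\}$. The waterfilling operator $\WF_q:\sP_{-q}\to\sP_q$ is given by
\begin{equation}\label{eq:WF}
[\WF_q(\bp_{-q})]_k\triangleq\big[\mu-\insr_q(k)\big]_0^{p_q^{\max}(k)},\qquad k=1,\ldots,N,
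\end{equation}
where the water level $\mu>0$ makes the entries sum to $N$. Such a level exists because the sum is continuous in $\mu$, vanishes at $\mu=0$, and is at least $N$ for large $\mu$. The next fact is classical, and we prove it for completeness.

\begin{proposition}\label{prop:BR}
$\WF_q(\bp_{-q})$ is the unique maximizer of $R_q(\,\cdot\,,\bp_{-q})$ over $\sP_q$. Hence $\bp^\star$ is a NE if and only if $\bp_q^\star=\WF_q(\bp_{-q}^\star)$ for all $q$.
\end{proposition}

\begin{proof}
The $k$-th entry in \eqref{eq:WF} is the unique maximizer of $\log(1+t/\insr_q(k))-t/\mu$ over $0\le t\le p_q^{\max}(k)$, as one sees from the sign of the derivative. Sum over $k$. On $\sP_q$, the linear terms add up to the constant $-N/\mu$.
\end{proof}

\section{Asynchronous Iterative Waterfilling}\label{sec:async}

Let $\bp_q^{(n)}$ be the allocation of user $q$ at time $n=0,1,2,\ldots$, and let $\cT_q$ be the set of times at which that user updates. An update at time $n$ responds to the possibly outdated profile
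\[
\bp_{-q}^{(\tau^q(n))}\triangleq\big(\bp_r^{(\tau_r^q(n))}\big)_{r\ne q}.
\]
As in \cite{SPB,BT}, an \emph{updating schedule} is any choice of the sets $\cT_q$ and the integers $\tau_r^q(n)$ such that, for all $r\ne q$:
\begin{itemize}
\item[A1)] $0\le\tau_r^q(n)\le n$;
\item[A2)] $\tau_r^q(n)\to\infty$ as $n\to\infty$ in $\cT_q$;
\item[A3)] $\cT_q$ is infinite.
\end{itemize}

For each $q$, fix any set $\cD_q\subseteq\{1,\ldots,N\}$ that contains every carrier used by some best response of user $q$, that is,
\begin{equation}\label{eq:D}
[\WF_q(\bp_{-q})]_k=0\qquad\text{for all }k\notin\cD_q\text{ and all }\bp_{-q}\in\sP_{-q}.
\end{equation}
This is the requirement $\cD_q\supseteq\cD_q^{\min}$ of \cite{SPB}. The matrix $\Smax\in\mathbb R_+^{Q\times Q}$ of that paper has zero diagonal and off-diagonal entries
\begin{equation}\label{eq:S}
[\Smax]_{qr}\triangleq\max_{k\in\cD_q\cap\cD_r}h_{qr}(k),
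\end{equation}
where an empty maximum is zero. We denote its spectral radius by $\rho(\Smax)$.

\begin{algo}{Asynchronous IWFA}\label{alg:async}
Choose any $\bp_q^{(0)}\in\sP_q$, $q\in\Omega$. For $n=0,1,2,\ldots$ and each $q\in\Omega$, set
\[
\bp_q^{(n+1)}=\begin{cases}\WF_q\big(\bp_{-q}^{(\tau^q(n))}\big),&n\in\cT_q,\\[2pt] \bp_q^{(n)},&n\notin\cT_q.\end{cases}
\]
\end{algo}

\begin{theorem}[{\cite[Theorem 1]{SPB}}]\label{thm:main}
Suppose that
\begin{equation}\label{C1}
\rho(\Smax)<1.\tag{C1}
\end{equation}
Then $\sG$ has exactly one NE, and Algorithm \ref{alg:async} converges to it from every feasible starting point and under every updating schedule.
\end{theorem}

\begin{proof}
We show that the limit points and the equilibrium strategies of each user together form a set with one element. The full argument is in Appendix \ref{app:main}.
\end{proof}

\rem{What the proof uses}
Two outside facts are needed. The first is the Bolzano--Weierstrass theorem. The second is that a square matrix $\mathbf A$ with $\rho(\mathbf A)<1$ satisfies $\mathbf A^j\to\mathbf 0$ \cite[Theorem 5.6.12]{HJ}. The existence of a NE is an output of the argument. The schedule enters only in the choice of one subsequence, so there is no need to track how the error decreases from one round of updates to the next.

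\medskip
The same argument applies when each user averages its best response with its current allocation.

\begin{algo}{Smoothed Asynchronous IWFA}\label{alg:smooth}
Choose any $\bp_q^{(0)}\in\sP_q$ and $\alpha_q\in[0,1)$, $q\in\Omega$. For $n=0,1,2,\ldots$ and each $q\in\Omega$, set
\[
\bp_q^{(n+1)}=\begin{cases}\alpha_q\bp_q^{(n)}+(1-\alpha_q)\WF_q\big(\bp_{-q}^{(\tau^q(n))}\big),&n\in\cT_q,\\[2pt] \bp_q^{(n)},&n\notin\cT_q.\end{cases}
\]
\end{algo}

\begin{theorem}[{\cite[Theorem 2]{SPB}}]\label{thm:smooth}
Under \eqref{C1}, Algorithm \ref{alg:smooth} converges to the unique NE of $\sG$ for every feasible starting point, every updating schedule, and all $\alpha_q\in[0,1)$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\rem{Initial power on unused carriers}
If $\alpha_q>0$ and $p_q^{(0)}(k)>0$ for some $k\notin\cD_q$, then Algorithm \ref{alg:smooth} leaves positive power on carrier $k$ at every finite time. The reduction in \cite[Appendix A]{SPB} takes the iterates to vanish outside the sets $\cD_q$ once every user has updated, so as written it does not cover this case. Our proof does, because it needs only the limit points to vanish there.

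\section{Two Special Cases: Sequential and Simultaneous IWFAs}\label{sec:special}

No rate in $n$ can hold for all schedules, since updates may be arbitrarily rare. Suppose now that $\tau_r^q(n)=n$ and that each user updates at least once in every $B$ consecutive times. The \emph{simultaneous} IWFA has this property with $B=1$. The \emph{sequential} IWFA, in which the users update cyclically in any fixed order, has it with $B=Q$. The following bound therefore contains \cite[Theorem 3]{SPB}.

\begin{theorem}\label{thm:rate}
Assume \eqref{C1}, and let $\bp^\star$ be the NE. Under a schedule as above, Algorithm \ref{alg:async} satisfies
\begin{equation}\label{eq:ratebound}
\|\bp_q^{(n)}-\bp_q^\star\|_1\le 2N\,\big[(\Smax)^{\lfloor n/B\rfloor-1}\mathbf 1\big]_q,\qquad n\ge B,\quad q\in\Omega,
\end{equation}
where $\mathbf 1$ is the all-ones vector. In particular, the error is $O(\theta^{n/B})$ for every $\theta\in(\rho(\Smax),1)$.
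\end{theorem}

\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the convergence theorem of \cite{SPB} for the asynchronous IWFA, with no change in its hypotheses or its conclusion. The proof rests on two observations. Waterfilling is monotone and conserves total power, which bounds the $\ell_1$ distance between two responses. The limit points of an asynchronous run, like the equilibria, are best responses to one another. Under the spectral radius condition, these facts force all limit points and all equilibria to coincide.

\bigskip
\noindent\textbf{\Large Appendix}
\appendix

\section{Proof of Theorems \ref{thm:main} and \ref{thm:smooth}}\label{app:main}

\noindent\textbf{A bound for the waterfilling operator.}
Let $t^+\triangleq\max\{t,0\}$. Two allocations $\bx,\bx'$ of the same user have the same sum, so
\begin{equation}\label{eq:half}
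\|\bx-\bx'\|_1=2\sum_k\big(x(k)-x'(k)\big)^+.
\end{equation}

\begin{lemma}\label{lem:WF}
$\WF_q$ is continuous on $\sP_{-q}$. If $\by,\by'\in\sP_{-q}$ and both $\by_r$ and $\by_r'$ vanish outside $\cD_r$ for each $r\ne q$, then
\begin{equation}\label{eq:lip}
\|\WF_q(\by)-\WF_q(\by')\|_1\le\sum_{r\ne q}[\Smax]_{qr}\,\|\by_r-\by_r'\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Take any $\by,\by'\in\sP_{-q}$, and let $\bx=\WF_q(\by)$ and $\bx'=\WF_q(\by')$ have water levels $\mu$ and $\mu'$. By symmetry we may assume $\mu\le\mu'$. The map $t\mapsto[t]_0^b$ is nondecreasing and $1$-Lipschitz, so for $k\in\cD_q$,
\[
\big(x(k)-x'(k)\big)^+\le\Big(\mu-\mu'+\sum_{r\ne q}h_{qr}(k)\big(y_r'(k)-y_r(k)\big)\Big)^+\le\sum_{r\ne q}h_{qr}(k)\big(y_r'(k)-y_r(k)\big)^+.
\]
For $k\notin\cD_q$ the left side is zero, by \eqref{eq:D}. Summing over $k$ and using \eqref{eq:half} gives
\[
\|\bx-\bx'\|_1\le2\sum_{r\ne q}\ \sum_{k\in\cD_q}h_{qr}(k)\big(y_r'(k)-y_r(k)\big)^+,
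\]
which proves continuity. If $\by_r$ and $\by_r'$ vanish outside $\cD_r$, then only the carriers $k\in\cD_q\cap\cD_r$ contribute, and on these $h_{qr}(k)\le[\Smax]_{qr}$. A second use of \eqref{eq:half} yields \eqref{eq:lip}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Fix a run of the algorithm, and define
\[
\cL_q\triangleq\big\{\text{subsequential limits of }(\bp_q^{(n)})_{n\ge0}\big\}\ \cup\ \big\{\bp_q:\ \bp\text{ is a NE}\big\},
\qquad \cL_{-q}\triangleq\prod_{r\ne q}\cL_r.
\]
We do not assume that a NE exists. The set $\cL_q\subseteq\sP_q$ is nonempty because $\sP_q$ is compact.

\medskip
\noindent\emph{Step 1. Every element of $\cL_q$ is a best response to an element of $\cL_{-q}$:}
\begin{equation}\label{eq:incl}
\cL_q\subseteq\WF_q(\cL_{-q}).
\end{equation}
For an equilibrium strategy, this is Proposition \ref{prop:BR}. Let $\bx$ be a subsequential limit. User $q$ updates infinitely often (A3) and keeps its allocation between updates. Hence $\bx$ is the limit of
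\[
\bp_q^{(n+1)}=\WF_q\big(\bp_{-q}^{(\tau^q(n))}\big)
\]
along some sequence of times $n\in\cT_q$ tending to infinity. By compactness, we may pass to a subsequence along which $\bp_{-q}^{(\tau^q(n))}$ converges to some $\by$. Then $\by\in\cL_{-q}$ by A2, and $\bx=\WF_q(\by)$ by continuity.

\medskip
\noindent\emph{Step 2. Each $\cL_q$ is a single point.}
Let $\delta_q\le2N$ be the $\ell_1$ diameter of $\cL_q$, and let $\bd=(\delta_q)_{q\in\Omega}$. By \eqref{eq:incl} and \eqref{eq:D}, the elements of each $\cL_r$ vanish outside $\cD_r$. Thus \eqref{eq:lip} holds on $\cL_{-q}$, and \eqref{eq:incl} gives $\bd\le\Smax\bd$ entrywise. Since $\Smax$ is nonnegative, we can iterate this inequality:
\[
\mathbf 0\le\bd\le(\Smax)^j\bd\longrightarrow\mathbf 0\qquad(j\to\infty),
\]
where the limit follows from \eqref{C1}. So $\cL_q=\{\bp_q^\star\}$ for some $\bp_q^\star$.

\medskip
Now \eqref{eq:incl} reads $\bp_q^\star=\WF_q(\bp_{-q}^\star)$, so $\bp^\star$ is a NE. By the definition of $\cL_q$, it is the only NE, and $\bp_q^\star$ is the only subsequential limit of the bounded sequence $(\bp_q^{(n)})$. Therefore $\bp^{(n)}\to\bp^\star$.\hfill$\square$

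\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:smooth}.}
The iterates stay in $\sP_q$ by convexity. Define $\cL_q$ and $\bd$ as before. In Step 1, choose the subsequence so that $\bp_q^{(n)}$ also converges. This gives
\begin{equation}\label{eq:incl2}
\cL_q\subseteq\alpha_q\cL_q+(1-\alpha_q)\WF_q(\cL_{-q})
\end{equation}
in place of \eqref{eq:incl}; an equilibrium strategy belongs to the right side by Proposition \ref{prop:BR}. For $k\notin\cD_q$, let $s\triangleq\sup_{\bx\in\cL_q}x(k)\in[0,N]$. Then \eqref{eq:incl2} and \eqref{eq:D} give $s\le\alpha_qs$, so $s=0$. Hence \eqref{eq:lip} again holds on every $\cL_{-q}$, and taking diameters in \eqref{eq:incl2} yields
\[
\delta_q\le\alpha_q\delta_q+(1-\alpha_q)[\Smax\bd]_q.
\]
Since $\alpha_q<1$, this is $\bd\le\Smax\bd$, so each $\cL_q$ is a single point as in Step 2. By Theorem \ref{thm:main}, $\cL_q$ contains the equilibrium strategy $\bp_q^\star$, and therefore $\bp_q^{(n)}\to\bp_q^\star$.\hfill$\square$

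\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

For $n\ge B$, we have $\bp_q^{(n)}=\WF_q(\bp_{-q}^{(m)})$ for some $m$ with $n-B\le m<n$. In particular, $\bp_q^{(n)}$ vanishes outside $\cD_q$ for $n\ge B$, as does $\bp_q^\star=\WF_q(\bp_{-q}^\star)$. For $j\ge1$, put
\[
e_q(j)\triangleq\sup_{n\ge jB}\|\bp_q^{(n)}-\bp_q^\star\|_1\le2N.
\]
If $n\ge(j+1)B$, then $m\ge jB\ge B$, so Lemma \ref{lem:WF} gives $\mathbf e(j+1)\le\Smax\mathbf e(j)$. Hence $\mathbf e(j)\le2N(\Smax)^{j-1}\mathbf 1$, and $j=\lfloor n/B\rfloor$ gives \eqref{eq:ratebound}. Finally, $(\Smax/\theta)^j\to\mathbf 0$ for $\theta>\rho(\Smax)$, so the entries of $(\Smax)^j$ are $O(\theta^j)$.\hfill$\square$

\end{document}
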